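\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Equations of log terminal Fano varieties of large fractional index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano classified the non-Gorenstein Fano $n$-folds with terminal singularities and index greater than $n-2$. We classify log terminal Fano varieties in a wider range, which depends on the dimension of the non-Gorenstein locus. In particular we describe all those with isolated singularities whose index is not an integer and exceeds $\max(1,\frac n2-1)$. We show that the fundamental linear system is free, and that the variety is a cone, a weighted complete intersection, or a hypersurface in a toric variety built from a scroll.
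\end{abstract}
\maketitle

\section*{Introduction}

By a Fano variety we mean a complex projective variety $X$ with log terminal singularities and ample anticanonical divisor. Its index is the largest rational number $r$ such that $-K_X\equiv rH$ for a Cartier divisor $H$. We put $n=\dim X$.

Fano manifolds with $r\geq n-2$ are known by the work of Kobayashi--Ochiai, Fujita, Iskovskikh, Mori--Mukai, Mukai and Mella (see \cite{F,IP,Me}). The index of a singular variety need not be an integer. Alexeev \cite{Al} found good divisors in $|H|$ when $r>n-2$, and Sano \cite{Sa} classified the non-Gorenstein varieties with terminal singularities in this range. Ambro \cite{Am} extended Alexeev's theorem to $r>n-3$. We know of no classification in arbitrary dimension for fractional $r<n-2$, and for $r\leq n-3$ the theorems on good divisors just quoted do not apply.

We show that the dimension of the non-Gorenstein locus governs how far one can go. When this locus is finite, the classification reaches $r>\frac n2-1$. Theorems \ref{ladder}, \ref{ci}, \ref{scroll} and \ref{unigonal} together give the following.

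\begin{theo}\label{main}
Let $X$ be a Fano variety of dimension $n=e+k$, with $e,k\geq1$. Let $D$ be a Weil divisor such that $-K_X\sim qD$ for a positive integer $q$. Assume that $mD$ is Cartier for some $m\geq2$, that $D$ is Cartier outside a closed set of dimension $<k$, and that
\[ q\geq mk+e-2. \]
Then $|mD|$ is base point free, and one of the following holds.
\begin{enumerate}
\item[a)] $X$ is a cone, with possibly empty vertex, over $(X',mD')$. Here $X'$ is a Gorenstein Fano variety, $D'$ is very ample, and $-K_{X'}\sim q'D'$ with $q'\geq\dim X'-2$.
\item[b)] $D=\OO(1)$ and $X$ is one of the complete intersections
\[
\begin{array}{ll}
X_6\subset\PP(1^e,2,3,m^k), & X_4\subset\PP(1^{e+1},2,m^k),\\
X_3\subset\PP(1^{e+2},m^k), & X_6\subset\PP(1^{e+1},3,m^k),\\
X_4\subset\PP(1^{e+2},m^k), & X_{2,4}\subset\PP(1^{e+2},2,m^k),\\
X_{2,3}\subset\PP(1^{e+3},m^k), & X_{2,6}\subset\PP(1^{e+1},2,3,m^k).
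\end{array}
\]
\item[c)] $D=\OO(2)$ and $X$ is a hypersurface
\[X_5\subset\PP(1^3,2^{e-1},(2m)^k)\quad\text{or}\quad X_6\subset\PP(1^3,2^{e-2},3,(2m)^k).\]
\item[d)] $X$ is a toric hypersurface of type {\rm(T)}, {\rm(H)} or {\rm(U)} in the sense of Definition \ref{types}.
\end{enumerate}
\end{theo}

A converse is given in Theorem \ref{ladder}. For a Fano variety whose index $r$ is not an integer, the assumptions hold in each of the following situations (Corollary \ref{ranges}):
\begin{itemize}
\item $n\geq3$, $r>n-2$, and $X$ is Gorenstein in codimension $2$. This includes all canonical singularities.
\item $n\geq4$, $r>n-3$, and $X$ is Gorenstein in codimension $3$.
\item $r>\max(1,\frac n2-1)$, and $X$ has finitely many non-Gorenstein points.
\end{itemize}
They also hold whenever $-2K_X\sim(2n-3)H$, which is the higher-dimensional analogue of log del Pezzo surfaces of Gorenstein index $\leq2$. We do not classify all Fano varieties with $r>n-2$. That class contains cones over every log del Pezzo surface.

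The proof starts by cutting $X$ with members of $|D|$, although these are not Cartier divisors. We use the method of log canonical centres of Kawamata, Mella and Ambro \cite{K1,Me,Am}. The new point is that the $k$-th difference of the Hilbert function of a centre, taken with step $m$, is a polynomial. The points where $D$ is not Cartier do not contribute to it, and enough of its roots are known to exclude the centre.

Several of the resulting varieties are known from the extension theory of pluricanonical curves and of non-primitively polarized K3 surfaces, through the work of Ciliberto--Dedieu and examples of Totaro \cite{CD1,CD2}. In particular the case $e=1$ is close to \cite{CD2}. That non-Gorenstein log del Pezzo surfaces of Gorenstein index $2$ and large degree lie on cones over scrolls or over the Veronese surface was shown by G.~and M.~Kapustka \cite{KK}. Lemma \ref{minimal} plays the same role here. The types (T), (H), (U) extend the usual models of trigonal, hyperelliptic and unigonal Gorenstein Fano threefolds \cite{PCS,JR}.

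Section \ref{tools} fixes the notation and lists the results we quote. In Section \ref{general} we reduce the section ring of $D$ to that of a smooth curve or of a unigonal K3 surface. Section \ref{seccones} treats the curves which lead to cones and complete intersections. Section \ref{secscrolls} treats the remaining curves, and Section \ref{secuni} the unigonal surfaces. The last section gives the explicit lists for isolated singularities and for Gorenstein index $2$.

\setcounter{section}{-1}
\section{Notation and basic tools}\label{tools}

For singularities of pairs we follow \cite{KM}. Unless stated otherwise, $X,D,q,m,e,k$ are as in Theorem \ref{main}. We put
\[H=mD,\qquad \iota=q-mk\geq e-2,\qquad R=R(X,D)=\bigoplus_{j\geq0}H^0(X,jD).\]
Let $\Sigma$ be the locus where $D$ is not Cartier, so that $\dim\Sigma<k$. The base locus $\Bs|D|$ is the intersection of the supports of the members of $|D|$. It contains $\Sigma$ and $\Bs|H|$.

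The ring $R$ is Gorenstein with $a$-invariant $-q$, and it has rational singularities, being the cone over a log terminal Fano variety (see \cite{W} and \cite[Section 3.1]{Ko}). By Kawamata--Viehweg vanishing, $H^i(X,jD)=0$ for $i>0$ and $j>-q$.

Suppose that homogeneous elements $f_1,\dots,f_i\in R$ cut out a subscheme $Y$ of codimension $i<n$. They form a regular sequence, and $R/(f)$ has depth at least $2$. So $Y$ is connected and $H^0(X,H)\to H^0(Y,H)$ is onto. If $Y$ is normal and $Y\cap\Sigma$ is empty or of codimension $\geq2$ in $Y$, then $R/(f)=R(Y,D|_Y)$.

We shall use the following results.

\begin{itemize}
\item[(A)] \cite[Main Theorem]{Am} Let $(Z,\Delta)$ be a projective klt pair and $L$ an ample Cartier divisor. Suppose $-(K_Z+\Delta)\equiv tL$ with $t>\max(0,\dim Z-3)$. Then $|L|\neq\emptyset$, and $(Z,\Delta+V)$ is plt for general $V\in|L|$.
\item[(B)] \cite[Theorem 3.1]{K3} Let $(Z,\Delta)$ be a projective klt pair of dimension $\leq2$, and $L$ a Cartier divisor. If $L$ and $L-K_Z-\Delta$ are ample, then $H^0(Z,L)\neq0$.
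\item[(C)] \cite{K1,K2} Let $(X,\Delta)$ be lc, with $X$ klt and projective. An intersection of lc centres is a union of lc centres. A minimal lc centre $Z$ is normal. For $L$ ample and rational $\varepsilon>0$ there is a klt pair $(Z,\Delta_Z)$ with $K_Z+\Delta_Z\sim_{\mathbb Q}(K_X+\Delta+\varepsilon L)|_Z$.
\item[(D)] \cite{SD2} Let $L$ be nef on a smooth K3 surface, with $L^2=2g-2>0$. If $|L|$ has base points, then $L\sim gE+\Gamma$, where $|E|$ is an elliptic pencil and $\Gamma$ is a section. We then call $L$ \emph{unigonal}.
\end{itemize}

\begin{defi}\label{types}
Given integers $a_1\geq\dots\geq a_s\geq0$, let
\[\Lambda=\CC[t_0,t_1,u_1,\dots,u_s,y_1,\dots,y_k]\]
be bigraded by $\deg t_i=(0,1)$, $\deg u_i=(1,-a_i)$ and $\deg y_i=(m,0)$. For a bigraded ring $\Theta$ put $\Theta^0=\bigoplus_j\Theta_{(j,0)}$. We say that $X$ is of type
\begin{itemize}
\item[(T)] if $s=e+1$, $\sum a_i=g-2$ with $g\geq5$, and $R=(\Lambda/F)^0$, where $\deg F=(3,4-g)$;
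\item[(H)] if $s=e$, $\sum a_i=g-1$ with $g\geq4$, and $R=(\Lambda[w]/(w^2-F))^0$, where $\deg w=(2,3-g)$ and $F\in\Lambda$;
\item[(U)] if $s=e-1$, $\sum a_i=g\geq3$, and $R=(\Lambda[\xi,w]/(w^2-\xi^3-\alpha\xi-\beta))^0$, where $\deg\xi=(2,4-2g)$, $\deg w=(3,6-3g)$ and $\alpha,\beta\in\Lambda$.
\end{itemize}
All the equations are bihomogeneous.
\end{defi}

The ring $\Lambda^0$ is the coordinate ring of the rational normal scroll $S(a_1,\dots,a_s)$, with the variables $y_i$ adjoined.

\section{General construction}\label{general}

The aim of this section is to prove the following theorem.

\begin{thm}\label{ladder}\ \\
\textbf{\emph{1)}} The system $|H|$ is base point free. There is a regular sequence in $R$, made of elements $x=(x_i)$ of degree $1$ and $k$ general elements $y=(y_i)$ of degree $m$, such that $\bar R=R/(x,y)$ equals $R(Y,D|_Y)$. Here $D|_Y$ is Cartier, and one of the following holds:
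\begin{itemize}
\item[(i)] $x$ has length $e-1$, and $Y$ is a smooth curve with $K_Y\sim(e-1-\iota)D|_Y$;
\item[(ii)] $x$ has length $e-2=\iota$, $Y$ is a K3 surface with Du Val singularities, and $D|_Y$ is unigonal.
\end{itemize}
\textbf{\emph{2)}} Conversely, let $R$ be a positively graded domain with rational singularities, and $y_1,\dots,y_k$ a regular sequence of degree $m\geq2$. Suppose that $R/(y)=R(V,L)$, where $V$ is normal of dimension $e\geq1$, $L$ is ample and Cartier, and $-K_V\sim\iota L$ with $\iota\geq e-2$. Then $X=\Proj R$ satisfies the assumptions of Theorem \ref{main}, with $q=mk+\iota$. If $V$ is a Fano variety, the condition on the singularities of $R$ holds automatically.
\end{thm}

We first prove four lemmas.

Let $Z\subset X$ be a closed subvariety. Let $\mathcal I_j\subset\OO_X(jD)$ be the subsheaf of local sections $s$ such that $s=0$ or the effective divisor $D_s=\operatorname{div}(s)+jD$ contains $Z$. Put $\mathcal F_j=\OO_X(jD)/\mathcal I_j$. Then $\mathcal F_{j+m}=\mathcal F_j\otimes\OO_X(H)$, and $\mathcal F_j=\OO_Z(jD)$ outside $\Sigma$. Define
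\[P_Z(j)=\sum_{i=0}^k(-1)^i\binom ki\chi(\mathcal F_{j-im}).\]
Fix $N$ such that $NH$ is very ample. Let $T$ be the intersection of $k$ general members of $|NH|$. It is disjoint from $\Sigma$.

\begin{lem}\label{poly}
Put $d=\dim Z-k$. The function $P_Z$ is a polynomial. It is zero if $d<0$. Otherwise it has degree $d$ and leading coefficient $(D^dH^kZ)/d!$. If $d\geq1$ and $Z_T=Z\cap T$ is normal, the mean of the roots of $P_Z$ is
\[\frac12\left(\frac{K_{Z_T}\cdot D^{d-1}}{D^d\cdot Z_T}-k(N-1)m\right).\]
\end{lem}

\begin{proof}
Write $\nabla_h\phi(j)=\phi(j)-\phi(j-h)$. On each residue class $\rho$ modulo $m$, the function $\chi(\mathcal F_j)$ is given by a polynomial $\phi_\rho(j)$. The Koszul complex of $T$ gives
\[\nabla_{Nm}^k\phi_\rho(j)=\chi(Z_T,jD).\]
The right side is a polynomial independent of $\rho$, because $D$ is Cartier on $T$. Hence the $\phi_\rho$ differ by polynomials of degree $<k$, and $P_Z=\nabla_m^k\phi_\rho$ for every $\rho$.

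Applied to a polynomial of degree $l$, the operator $\nabla_h$ multiplies the leading coefficient by $hl$ and adds $h/2$ to the mean of the roots. The remaining claims follow from the first two terms of the Riemann--Roch formula on $Z_T$.
\end{proof}

\begin{lem}\label{vanish}
Let $(X,\Delta)$ be lc with $\Delta\sim_{\mathbb Q}cD$, and let $Z$ be an lc centre. For every integer $j>c-q$, the sheaf $\mathcal F_j$ has no higher cohomology and the map $H^0(X,jD)\to H^0(\mathcal F_j)$ is onto.
\end{lem}

\begin{proof}
Choose an effective divisor $G$, equivalent to a multiple of $H$, which contains $Z$ but contains no lc centre that is not contained in $Z$. Let $\pi\colon\tilde X\to X$ be a log resolution of $(X,\Delta+G)$ on which some lc place has centre $Z$. Put $\Delta'=(1-\eta)\Delta+\varepsilon G$, with $0<\eta\ll\varepsilon\ll1$.

For a prime divisor $E\subset\tilde X$ let $a(E)$ be its log discrepancy for $(X,\Delta')$. If $E$ is an lc place of $(X,\Delta)$ with centre in $Z$, then $-1/m<a(E)<0$. For all other $E$ we have $a(E)>0$. The sheaf
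\[\pi_*\OO_{\tilde X}\big(K_{\tilde X}+\lceil\pi^*(jD-K_X-\Delta')\rceil\big)\]
consists of the sections $s$ of $\OO_X(jD)$ with $\operatorname{ord}_E\pi^*D_s+a(E)>0$ for all $E$. These orders lie in $\frac1m\mathbb Z$, so the sheaf is $\mathcal I_j$.

For small $\varepsilon$, the divisor $jD-K_X-\Delta'$ is ample for all integers $j>c-q$. By Kawamata--Viehweg vanishing, $\mathcal I_j$ has no higher cohomology. The same is true of $\OO_X(jD)$, and the lemma follows.
\end{proof}

\begin{lem}\label{member}
Assume $e\geq3$. Then $h^0(D)\geq2$. A general $M\in|D|$ is a prime divisor and $(X,M)$ is lc. If $\iota\geq2$, the pair is plt. If $\iota=1$, its lc centres other than $M$ have dimension $<k$.
\end{lem}

\begin{proof}
Here $\iota\geq1$. For $-\iota<j\leq1$, vanishing gives $P_X(j)=h^0(jD)$. Hence
\[P_X(j)=(j+1)\cdots(j+\iota-1)\,Q(j),\qquad Q(0)=1/(\iota-1)!,\]
where $\deg Q=e-\iota+1\leq3$. By Serre duality $Q$ is an even or an odd function of $j+\iota/2$. Its leading coefficient and $Q(0)$ are positive. Therefore $Q(1)\geq Q(0)$, with strict inequality unless $Q$ is constant. This gives $h^0(D)\geq2$.

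Let $c\leq1$ be the log canonical threshold of $M$. By Bertini's theorem $(X,M)$ is plt outside $\Bs|D|$. Suppose that $(X,cM)$ has an lc centre $Z\subset\Bs|D|$. By Lemma \ref{vanish} we have $\chi(\mathcal F_j)=0$ for $c-q<j<0$, $\chi(\mathcal F_0)=1$ and $\chi(\mathcal F_1)=0$. Consequently
\begin{equation}\label{values}
\begin{gathered}
P_Z(1)=0,\qquad P_Z(j)=0\ \text{ for integers } c-\iota<j<0,\\
P_Z(0)=1\ \text{ if } c<\iota.
\end{gathered}
\end{equation}

We claim that no such centre has dimension $\geq k$. Otherwise, choose $Z$ minimal among those which do, and put $d=\dim Z-k\leq e-1$. Since $P_Z(1)=0$, we have $d\geq1$. Then $Z_T$ is a minimal lc centre of $(T,cM|_T)$, and $K_T+cM|_T\equiv(c-q+kNm)D$. By (C) and Lemma \ref{poly},
\begin{equation}\label{mean}
\text{the mean of the roots of $P_Z$ is at most }(c-\iota)/2.
\end{equation}

If $c=1$, then $d\leq e-2$. Indeed, otherwise $Z$ is a fixed component of $|D|$. As $h^0(D)\geq2$, the connected divisor $M|_T$ has another component meeting $Z_T$. By (C) this contradicts minimality.

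Suppose $c=\iota=1$. Then $e=3$ and $d=1$, and the root $1$ contradicts \eqref{mean}.

Suppose $c<\iota$. Let $\nu$ be the number of integers in the open interval $(c-\iota,0)$. It equals $\iota-1$ if $c<1$, and $\iota-2$ if $c=1$. In both cases $d\leq\nu+2$ and $c-\iota<-\nu$. By \eqref{values}, $P_Z$ has the roots $1,-1,\dots,-\nu$. If it has one more root $b$, then \eqref{mean} gives
\[b\leq\frac{(\nu+2)(c-\iota)}2-1+\frac{\nu(\nu+1)}2<0.\]
So exactly one root is positive and all the others are negative. The leading coefficient is positive, hence $P_Z(0)<0$. This contradicts \eqref{values} and proves the claim.

If $c<\iota$, centres of dimension $<k$ in $\Bs|D|$ are excluded as well, since for them $P_Z=0$ while $P_Z(0)=1$. In particular $c=1$. The lc centres of dimension $\geq k$ are therefore the components of $M$. They are disjoint on $T$, and $M|_T$ is connected, so there is only one. For $\iota\geq2$ there are no other centres.
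\end{proof}

\begin{lem}\label{k3}
Assume $(e,\iota)=(2,0)$ or $(3,1)$. Let $S$ be the intersection of $k$ general members of $|H|$ and, in the second case, of a general $M\in|D|$. Then $S$ is a K3 surface with Du Val singularities, and $|H|$ is base point free.
\end{lem}

\begin{proof}
Put $B=\Bs|H|$, and let $V_1,\dots,V_k$ be the general members. In the first case $S$ is a klt surface by (A). Moreover $X$ is smooth at the smooth points of $S$, so $D$ is Cartier there.

Consider the second case, in which $n=k+3$ and $K_X+M+kH\sim0$. We prove by induction on $i\leq k$ that $(X,M+V_1+\dots+V_i)$ is lc and has no lc centre in $B$. By Lemma \ref{vanish}, sections of $H$ on an lc centre of such a pair extend to $X$. It is therefore enough to find a nonzero section on every minimal centre $Z$ that might lie in $B$.

For $i=0$ we have $\dim Z<k$ by Lemma \ref{member}, and (C) and (A) give the section.

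Let $i\geq1$. By (C) and induction, no component of $M\cap V_1\cap\dots\cap V_{i-1}$ lies in $B$. Hence $\dim B\leq k+2-i$. Let $c\leq1$ be the log canonical threshold of $V_i$ for the previous pair. If the assertion fails, then by Bertini's theorem the lc pair $(X,M+V_1+\dots+V_{i-1}+cV_i)$ has a minimal centre $Z\subset B$. By (C) there is a klt pair with
\[-(K_Z+\Delta_Z)\equiv(k-i+1-c-\varepsilon)H|_Z.\]
If $\dim Z\leq2$ we apply (B). Otherwise the coefficient is at least $\dim Z-2-\varepsilon$, and we apply (A). This completes the induction.

An lc centre of $(X,M)$ of dimension $<k$ does not meet $S$, for the intersection would be a union of lc centres contained in $B$. So $(X,M)$ is plt near $S$, and the components of $S$ are minimal lc centres of dimension $2$. As $S$ is connected, it is a normal surface with rational singularities.

Again $D$ is Cartier at each smooth point $p$ of $S$. Indeed, $M$ is smooth at $p$. The index one cover of $D$ at $p$ is totally ramified over $p$. It restricts to a normal cover of $M$, \'etale in codimension one. By purity it has degree one.

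In both cases $S$ is the $\Proj$ of a Gorenstein ring of $a$-invariant $0$. Thus $\omega_S\simeq\OO_S$ and $H^1(\OO_S)=0$, and $S$ is a K3 surface with Du Val singularities.

It remains to show that $H|_S$ is free. The polynomial $P_X$ takes integer values, so $D^eH^k$ is an integer. Hence $(H|_S)^2=m^2D^eH^k\geq4$. If $H|_S$ is not free, then by (D) its pullback to the minimal resolution is $gE+\Gamma$, with $g\geq3$. Since $H\Gamma=g-2>0$, the curve $\Gamma$ is not exceptional. Every exceptional curve is therefore orthogonal to $E$, and a general member of $|E|$ lies in the smooth locus of $S$. So $DE$ is an integer, which contradicts $mDE=HE=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
\textbf{1)} Suppose $e\geq3$ and $\iota\geq2$. By Lemma \ref{member} and adjunction, a general $M\in|D|$ is a Fano variety with $-K_M\sim(q-1)D|_M$. It satisfies our assumptions with the same $k$, and with $e$ and $\iota$ lowered by one. Since $\Bs|H|\subset M$, we may use induction on $e$. Three situations are left.

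If $(e,\iota)=(3,1)$ or $(2,0)$, we apply Lemma \ref{k3}. As $|H|$ is free, $S$ misses $\Sigma$. Either $D|_S$ is unigonal, or it is free and a general member is a smooth curve.

If $e=1$, then $q/m>n-2$. By (A), the intersection $Y$ of $k=n-1$ general members of $|H|$ is a smooth curve, and $X$ is smooth along it. We have $K_Y\sim-\iota D|_Y$ with $\iota\geq-1$. So $\deg H|_Y\geq2g(Y)$, and $H$ is free.

If $e=2$ and $\iota\geq1$, then $q/m>n-2$ again. The same curve shows that $\Bs|H|$ misses $\Sigma$. Hence the intersection $S$ of $k$ general members misses $\Sigma$, and is a Gorenstein del Pezzo surface with $-K_S\sim\iota D|_S$. On such a surface $mD$ is free and $|D|$ contains a smooth curve \cite{HW}.

\textbf{2)} The ring $R/(y)$ is Cohen--Macaulay with free canonical module. So $R$ is Gorenstein of $a$-invariant $-q$, and $q>0$ because its singularities are rational.

The group $\CC^*$ acts on the punctured cone with stabilizers in $\mu_m$, and it acts freely along $y=0$. The points of $X$ with nontrivial stabilizer thus form a closed set disjoint from $V$. This set has dimension $<k\leq n-1$. It follows that $R=R(X,D)$ for a Weil divisor $D$ with the required properties \cite{W}. The variety $X$ is log terminal because $\Spec R$ is canonical. The last assertion is Elkik's theorem \cite{E} on deformations of rational singularities.
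\end{proof}

We shall use the following standard consequence of the regularity of $(x,y)$. Suppose that $\bar R=\mathcal P/(\bar f_i)$, where $\mathcal P$ is a weighted polynomial ring. Then
\begin{equation}\label{lift}
R=\mathcal P[x,y]/(f_i),
\end{equation}
where $f_i$ is a homogeneous lift of $\bar f_i$. Moreover every syzygy of the $\bar f_i$ lifts to a syzygy of the $f_i$.

\section{Cones and complete intersections}\label{seccones}

In case (i) of Theorem \ref{ladder}, the curve $Y$ is rational with $\deg D\leq2$, or elliptic, or of genus $g\geq2$ with $D|_Y=K_Y$. We recall the Noether--Enriques--Petri theorem \cite{SD1} and its analogue for elliptic curves. The ring $\bar R$ is generated in degree $1$ with relations of degree $2$, unless:
\begin{itemize}
\item $Y$ is elliptic and $\deg D\leq3$;
\item $g=2$ or $3$, or $g=4$ and $Y$ is not hyperelliptic;
\item $Y$ is hyperelliptic with $g\geq4$, trigonal with $g\geq5$, or a plane quintic.
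\end{itemize}

In case (ii) write $D|_Y=gE+\Gamma$. The Weierstrass model of the pencil $|E|$ gives
\begin{equation}\label{weier}
\bar R=\big(\CC[t_0,t_1,u,\xi,w]/(w^2-\xi^3-\alpha_8(t)u^4\xi-\beta_{12}(t)u^6)\big)^0,
\end{equation}
where $\deg u=(1,-g)$ and the other degrees are those of type (U).

\begin{thm}\label{ci}\ \\
\textbf{\emph{1)}} If $\bar R$ is generated in degree $1$ with relations of degree $2$, we are in case {\rm a)} of Theorem \ref{main}.\\
\textbf{\emph{2)}} If $Y$ is a curve from one of the first two exceptions above, or a unigonal surface with $g=2$, we are in case {\rm b)}.
\end{thm}

\begin{proof}
\textbf{1)} By \eqref{lift} the relations of $R$ have the form $Q_i+\lambda_i(y)$. Here $Q_i$ is a quadric in the variables of degree $1$, and $\lambda_i$ is a linear form, which vanishes unless $m=2$. We may assume that the $\lambda_i$ span $\langle y_1,\dots,y_l\rangle$. Then
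\[R=R'[y_{l+1},\dots,y_k],\]
where $R'$ is generated in degree $1$. The ring $R'$ is Gorenstein with rational singularities. So $X'=\Proj R'$ is a Gorenstein Fano variety of dimension $e+l$, with $q'=\iota+ml$.

\textbf{2)} In these cases $\bar R$ is a complete intersection. The elliptic curves are $Y_6\subset\PP(1,2,3)$, $Y_4\subset\PP(1,1,2)$ and $Y_3\subset\PP^2$. The canonical curves are $Y_6\subset\PP(1,1,3)$, $Y_4\subset\PP^2$, $Y_{2,4}\subset\PP(1^3,2)$ and $Y_{2,3}\subset\PP^3$. By \eqref{weier}, the unigonal surface is $Y_{2,6}\subset\PP(1^3,2,3)$. Now \eqref{lift} gives the eight varieties of case b).
\end{proof}

\section{Trigonal and hyperelliptic cases}\label{secscrolls}

\begin{thm}\label{scroll}\ \\
\textbf{\emph{1)}} If $Y$ is a trigonal curve of genus $g\geq5$, then $X$ is of type {\rm(T)}. If $Y$ is a plane quintic, then $X$ is the hypersurface $X_5$ of case {\rm c)}.\\
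\textbf{\emph{2)}} If $Y$ is a hyperelliptic curve of genus $g\geq4$, then either $X$ is of type {\rm(H)}, or $g=5$ and $X$ is the hypersurface $X_6$ of case {\rm c)}.
\end{thm}

In these cases, and in the unigonal case with $g\geq3$, the relations of degree $2$ in a minimal presentation of $\bar R$ are the quadrics through a variety $W_0$ of minimal degree and codimension $\geq2$. For a trigonal curve $W_0$ is a smooth surface scroll, and for a plane quintic it is the Veronese surface. Otherwise it is a rational normal curve. See \cite{SD1,Sch}.

\begin{lem}\label{minimal}
The lifts of these relations do not involve $y$. They generate the ideal of a variety $W$ of minimal degree, whose section by $x=0$ is $W_0$.
\end{lem}

\begin{proof}
Write the lifts as $Q_i+\lambda_i(y)$. Take a linear syzygy $\sum\bar L_i\bar Q_i=0$ and lift it. In the lift the coefficients of the cubic relations are constants, so they remain zero. We obtain
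\[\sum L_i(Q_i+\lambda_i)=0\]
with linear forms $L_i$ in the variables of degree $1$. Hence $\sum L_iQ_i=0$ and $\sum\bar L_i\lambda_i=0$.

The quadrics through $W_0$ are spanned by the minors of $2\times3$ matrices whose first row $(b_1,b_2,b_3)$ consists of independent linear forms. The syzygy $b_1\bar Q_{23}-b_2\bar Q_{13}+b_3\bar Q_{12}=0$ shows that $\lambda$ vanishes on the three minors. Thus all the $\lambda_i$ are zero.

The syzygies of $W_0$ are generated by the linear ones, and these lift to the $Q_i$. So $x$ is a regular sequence modulo $(Q_i)$. The quotient by $x$ is a domain, hence $(Q_i)$ is prime. It defines a variety with the same degree and codimension as $W_0$.
\end{proof}

By the theorem of del Pezzo and Bertini \cite{EH}, $W$ is a scroll or a cone over the Veronese surface. Let $S_W$ be its coordinate ring, and put $A=S_W[y]$. We have a graded homomorphism $A\to R$. If $W$ is a scroll, then $A=\Lambda^0$. Otherwise $A$ is the even part of the ring of $\PP(1^3,2^{\dim W-2},(2m)^k)$.

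\begin{proof}[Proof of Theorem \ref{scroll}]
\textbf{1)} The map $A\to R$ is onto, so $X$ is a prime divisor in the toric variety $\Proj A$.

In the trigonal case $W_0$ is smooth, hence $a_2>0$, and $\Lambda$ is the Cox ring of $\Proj A$. So $X$ is defined by a bihomogeneous polynomial $F$. The surface $W_0$ lies in the smooth locus of $\Proj A$. The classes $(1,0)$ and $(0,1)$ restrict to its hyperplane class $h$ and its ruling $f$. Since $Y\sim3h-(g-4)f$, we get $\deg F=(3,4-g)$.

In the Veronese case, restriction to $W_0\simeq\PP^2$ shows in the same way that $X$ has degree $5$.

\textbf{2)} The map $A\to R$ is finite and injective, because this holds modulo the sequence $(x,y)$, which is regular on both rings. It has degree $2$. The trace gives $R=A\oplus A'$, with $A'$ of rank one and $A'A'\subset A$.

As $R$ is Gorenstein, it is isomorphic, up to a shift, to
\[\operatorname{Hom}_A(R,\omega_A)=\omega_A\oplus\operatorname{Hom}_A(A',\omega_A).\]
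The ring $A$ is not Gorenstein. By the Krull--Schmidt theorem $A'$ is therefore a shift of $\omega_A$. It is generated in degree $2$, as one sees in $\bar R$.

If $W$ is a scroll, $\omega_A$ is generated by the forms of degree $g-3$ in $t$. Write the generators of $A'$ as $wt_0^it_1^{g-3-i}$. Then $w^2=F$, where $Ft_0^{2g-6}$ and $Ft_1^{2g-6}$ lie in $A_4$. So $F\in\Lambda$, and $X$ is of type (H).

If $W$ is a Veronese cone, $\omega_A$ is generated by the three variables of weight $1$. The same argument gives an equation $w^2=F$ with $w$ of weight $3$.
\end{proof}

\section{The unigonal case}\label{secuni}

\begin{thm}\label{unigonal}
If $Y$ is a unigonal K3 surface with $g\geq3$, then $X$ is of type {\rm(U)}.
\end{thm}

As in the previous proof, $A\to R$ is injective. Let $\Phi_i\subset R$ be the $A$-submodule generated by the elements of degree $\leq i$. Put $G_i=\Phi_i/\Phi_{i-1}$ and $G=\bigoplus G_i$. Thus $G_0=A$ and $G_1=0$.

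By \eqref{weier}, the same construction for $\bar R$ gives the domain
\[\bar G=\big(\CC[t,u,\xi,w]/(w^2-\xi^3)\big)^0,\]
with pieces $\bar G_i=\bigoplus_{j\geq i}H^0(\PP^1,\OO(jg-2i))$ for $i\neq1$. Put $\ell=2g-4$. Let $z_0,\dots,z_\ell\in R_2$ lift the monomials $\xi t_0^{\ell-j}t_1^j$, and let $w_0,\dots,w_{3g-6}\in R_3$ lift the monomials $wt_0^{3g-6-j}t_1^j$.

\begin{lem}\label{graded}
The ring $G$ is a domain, and $W$ is a scroll. For every column $(b,b')$ of the $2\times g$ matrix defining $W$, we have in $G$
\[bz_{j+1}=b'z_j,\qquad bw_{j+1}=b'w_j,\qquad w_0^2=z_0^3.\]
\end{lem}

\begin{proof}
Let $i\geq2$. Since $i(g-2)\geq g-1$, the sheaf $\OO_{\PP^1}(i(g-2))$ on the rational normal curve of degree $g$ is $0$-regular. So $\bar G_i$ has generators in degree $i$ and relations in degree $i+1$.

Lifts of these generators generate $G_i$. Each relation lifts to an element of degree $i+1$ of $(x,y)R$, and such an element lies in $(x,y)\Phi_i$. Hence $G_i/(x,y)G_i=\bar G_i$.

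The Hilbert series of $G$ is that of $R$, which is that of $\bar G[x,y]$. It follows that $G$ is free over $\CC[x,y]$, with $G/(x,y)=\bar G$. In particular $G$ is a domain.

Let $G^{(j)}$ be the sum over $i$ of the parts of degree $i+j$ of $G_i$. Then $G^{(0)}=\bar G^{(0)}$ and $\Proj G^{(0)}=\PP^1$. Since $m\geq2$, the module $G^{(1)}$ defines a sheaf $\mathcal E$ on this line which fits in an exact sequence
\[0\to\OO^{e-2}\to\mathcal E\to\OO(g)\to0.\]
Thus $\mathcal E=\bigoplus_{i=1}^{e-1}\OO(a_i)$, with $a_i\geq0$ and $\sum a_i=g$. As $G$ is a domain, $G^{(1)}$ embeds in the module of twisted sections of $\mathcal E$. Comparing dimensions gives $R_1=H^0(\mathcal E)$.

The stated relations therefore hold for the columns $(b,b')$ of the matrix of $S(a_1,\dots,a_{e-1})$. They imply that the minors of this matrix annihilate $z_0$, and hence vanish. So $W$ lies in this scroll, which has the same dimension.
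\end{proof}

\begin{proof}[Proof of Theorem \ref{unigonal}]
Let $K$ be the fraction field of $A=\Lambda^0$, and let $\tau=b'/b=t_1/t_0\in K$. Put $A_+=A[\tau]$ and $A_-=A[\tau^{-1}]$. These are the polynomial rings obtained from $\Lambda$ by setting $t_0=1$ and $t_1=1$ respectively. We have $A_+\cap A_-=A$.

\smallskip
\textbf{The involution.} By Lemma \ref{graded}, $R\otimes_AK$ has the basis $z_0^i$, $z_0^iw_0$ over $K$. So the fraction field of $R$ is a quadratic extension of $K(z_0)$. Let $\sigma$ be its involution. It fixes $A$ and all the $z_j$. The ring $R$ is normal and finite over $A[z_0,\dots,z_\ell]$, so $\sigma$ preserves $R$. It also preserves the grading.

The element $w_j+\sigma w_j$ lies in $K+Kz_0$. It belongs to $\Phi_2$, because $G_3$ is torsion free. Replacing $w_j$ by $(w_j-\sigma w_j)/2$, we may assume that $\sigma w_j=-w_j$. Then $bw_{j+1}-b'w_j$ is anti-invariant and lies in $\Phi_2$, on which $\sigma$ is trivial. Hence $w_{j+1}=\tau w_j$.

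\smallskip
\textbf{The generators of degree two.} Put $\rho=z_{j+1}-\tau z_j$. Then $b\rho\in A$ for every entry $b$ of the first row of the matrix. We claim that $\rho\in A_+$.

If $a_2>0$, this follows from $u_1\rho,\,u_2\rho\in A_+$. Otherwise $a_1=g$, and both $u_1\rho$ and $\tau u_1\rho$ lie in $A$. In this case the elements of $A$ do not involve $\tau$ modulo $u_1A_+$. So $u_1\rho\in u_1A_+$, which proves the claim.

The same argument applies to $A_-$. Thus for all $j$
\begin{equation}\label{charts}
z_j-\tau^jz_0\in A_+,\qquad z_j-\tau^{j-\ell}z_\ell\in A_-.
\end{equation}

\smallskip
\textbf{The equation.} The element $w_0^2-z_0^3$ is invariant and lies in $\Phi_5$. So it is a polynomial of degree $\leq2$ in the $z_j$, with coefficients in $A$. By \eqref{charts} it is a polynomial of degree $\leq2$ in $z_0$ over $A_+$. Completing the cube, we obtain
\[w_0^2=\xi^3+\alpha\xi+\beta,\qquad \xi\in z_0+A_+,\quad\alpha,\beta\in A_+.\]
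In the same way $w_{3g-6}^2=\xi'^3+\alpha'\xi'+\beta'$, with $\xi'\in z_\ell+A_-$ and $\alpha',\beta'\in A_-$.

We have $w_{3g-6}^2=\tau^{3\ell}w_0^2$ and $\xi'\in\tau^\ell\xi+K$. Comparing the coefficients gives
\[\xi'=\tau^\ell\xi,\qquad\alpha'=\tau^{2\ell}\alpha,\qquad\beta'=\tau^{3\ell}\beta.\]
So $\alpha$ and $\beta$ come from elements of $\Lambda$ of degrees $(4,-2\ell)$ and $(6,-3\ell)$. By \eqref{charts}, $\tau^j\xi-z_j\in A_+\cap A_-=A$ for $0\leq j\leq\ell$.

Therefore $R$ is generated over $A$ by the elements $\tau^j\xi$ and $\tau^jw_0$. It is a quotient of the ring of type (U) defined by $\alpha$ and $\beta$. The two rings have the same Hilbert series, so they are equal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Application}

We first express the assumptions of Theorem \ref{main} in terms of the index.

\begin{cor}\label{ranges}
Let $X$ be a Fano variety with $-K_X\equiv rH$, where $H$ is Cartier and $r=q/m$ in lowest terms, with $m\geq2$. Suppose that the non-Gorenstein locus has dimension $<k$, where $1\leq k\leq n-1$. If
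\[r>k\quad\text{and}\quad r>\frac{n+k-3}2,\]
then Theorem \ref{main} applies to $X$, with $mD\sim H$.
\end{cor}

\begin{proof}
The divisor $L=mK_X+qH$ is numerically trivial, and it is Cartier outside a set of dimension $<k$. Restricting to a general complete intersection, as in Lemma \ref{poly}, we see that the polynomial $\chi(L+jH)-\chi(jH)$ has degree $<k$. Since $r>k$, it vanishes at $j=-1,\dots,-k$. So it is zero. Hence $h^0(L)=\chi(L)=1$, and $L\sim0$.

Choose integers $b,c$ with $bq+cm=1$, and put $D=-bK_X+cH$. Then $mD\sim H$ and $qD\sim-K_X$. Finally, the integer $\iota=m(r-k)$ is at least $2(r-k)>e-3$.
\end{proof}

The values $k=n-2$, $k=n-3$ and $k=1$ give the three situations listed in the introduction. For isolated singularities almost all the scrolls disappear.

\begin{thm}\label{isolated}
Let $X$ be a Fano variety of dimension $n\geq3$ with isolated singularities. Suppose that its index $r$ is not an integer and that $r>\max(1,\frac n2-1)$. Then, for some $m\geq2$, $X$ is one of the following:
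\begin{itemize}
\item[(a)] the cone over $(V,mL)$, where $V$ is a Fano manifold and $-K_V\sim\iota L$ with $\iota\geq n-3$;
\item[(b)] one of the complete intersections
\[
\begin{array}{ll}
X_6\subset\PP(1^{n-1},2,3,m), & X_4\subset\PP(1^n,2,m),\\
X_3\subset\PP(1^{n+1},m), & X_6\subset\PP(1^n,3,m),\\
X_4\subset\PP(1^{n+1},m), & X_{2,4}\subset\PP(1^{n+1},2,m),\\
X_{2,3}\subset\PP(1^{n+2},m); &
\end{array}
\]
\item[(c)] a fourfold of type {\rm(H)} with $m=2$ and $a=(1,1,1)$ or $(2,1,1)$;
\item[(d)] a fourfold of type {\rm(U)} with $m\in\{2,3\}$ and $a=(2,1)$.
\end{itemize}
\end{thm}

\begin{proof}
We apply Corollary \ref{ranges} with $k=1$. Since $|H|$ is free, $V=\{y=0\}$ is smooth. If $y$ does not occur in the equations, we are in case (a). This is so in case a) of Theorem \ref{main}, because $D$ is not Cartier.

It remains to consider $X_{2,6}$ and the cases c) and d). In all of them $\iota=e-2\geq1$, so $e\geq3$.

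For $X_{2,6}$, the quadric equation of $V$ involves only the variables of weight $1$. So $V$ is singular at the point where these vanish.

For $X_5$, the variety $V$ contains the points where only the variables of weight $2$ are nonzero. At such a point the ambient space has embedding dimension $e+4$, and $V$ is cut out by three equations. So $V$ is singular.

For the sextic of case c), $V$ contains such a point if $e\geq4$. There the ambient space has embedding dimension $e+7$, and $V$ is cut out by one equation, so it is singular again. For $e=3$ this sextic is the first variety of (b), with $2m$ in place of $m$.

Now let $X$ be of type (T), (H) or (U), and suppose that $a_s=0$. Then $V$ contains the point where $u_s=1$ and all the other generators vanish. At this point the ambient toric variety of $V$ has embedding dimension $g+e-2$, $2g+e-4$ or $6g+e-10$ respectively. The ideal of $V$ has $g-3$, $2g-5$ or $6g-11$ generators. In each case the difference is $e+1$, so $V$ is singular. Hence all the $a_i$ are positive. We may also assume that $y$ occurs in the equation.

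In type (T) this requires $a_1\geq g-4$. The other $e\geq3$ numbers $a_i$ then have sum at most $2$, which is impossible.

In type (H) it requires $a_1\geq g-3$. So $e=3$, $a=(g-3,1,1)$ and $m=2$. If $g\geq6$, then $u_1$ divides $F$ and $V$ is singular.

In type (U) it requires $2a_1\geq3g-6$. So $e=3$, and $a=(2,1)$ or $(3,1)$. For $a=(3,1)$, $u_1^2$ divides $\alpha$ and $\beta$, and $V$ is singular. For $a=(2,1)$ the variable $y$ can occur only if $m\leq3$.
\end{proof}

The fourfolds in (c) and (d) exist by part 2) of Theorem \ref{ladder}. Indeed, for a general equation $V$ is a smooth Fano threefold. In (c) it is a double cover of $\PP^1\times\PP^2$ branched in bidegree $(2,4)$, or the blow-up of a quartic double solid along an elliptic curve. In (d) it is the blow-up of a double Veronese cone along an elliptic curve.

Finally we take $e=1$, where no condition on the non-Gorenstein locus is needed.

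\begin{thm}\label{two}
Let $X$ be a Fano variety with $-2K_X\sim(2n-3)H$, where $H$ is Cartier and $n\geq2$. Then $X$ is a cone, with possibly empty vertex, over one of the following:
\begin{itemize}
\item[(a)] a log del Pezzo surface of Gorenstein index $\leq2$, polarized by $-2K$;
\item[(b)] a quadric threefold or $\PP^4$, polarized by $\OO(2)$;
\item[(c)] $X_6\subset\PP(1^2,3,2^l)$, $X_4\subset\PP(1^3,2^l)$, $X_{2,4}\subset\PP(1^3,2^{l+1})$, $X_{2,3}\subset\PP(1^4,2^l)$ or $X_5\subset\PP(1^3,4^l)$, with $l\geq2$;
\item[(d)] a threefold of type {\rm(T)} with $a=(2,1)$, $(2,2)$, $(3,1)$ or $(4,1)$, or a fourfold of type {\rm(T)} with $a=(2,1)$.
\end{itemize}
\end{thm}

\begin{proof}
Theorem \ref{main} applies to $D=K_X+(n-1)H$, with $m=2$, $e=1$ and $q=2n-3$. In case a), the variety $X'$ has dimension $l+1$ and $q'=2l-1$. By the Kobayashi--Ochiai theorem \cite{F}, it is a del Pezzo surface, a quadric threefold or $\PP^4$. The cases b) and c) give (a) or (c).

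Type (U) needs $e\geq2$. In type (H), $X$ would be a hypersurface
\[w^2=f_{2g+2}(t)+\sum y_jh_j(t)\quad\text{in}\quad\PP(1,1,g+1,(2g-2)^{n-1}),\]
where the $h_j$ are quartic forms. Its affine cone is a cover of $\Spec R$, \'etale in codimension one, so it has canonical singularities. But along $t=w=0$ its transversal singularity is $w^2=(\text{terms of order}\geq4)$, which is not Du Val. So type (H) does not occur.

In type (T) we have $F=F_0(t,u)+\sum y_jL_j(t,u)$, with $\deg L_j=(1,4-g)$. If the $L_j$ span a space of dimension $l$, then $X$ is a cone over a variety of dimension $l+1$, and
\[l\leq\max(a_1-g+5,0)+\max(a_2-g+5,0).\]
Here $a_1+a_2=g-2$, and $3a_2\geq g-4$ because $F_0$ is irreducible. The bound equals $3$ for $a=(2,1)$, and $2$ for $a=(2,2)$, $(3,1)$ and $(4,1)$. For all other $a$ it is at most $1$.
\end{proof}

\end{document}
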